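# A short proof that exceptional big theta lifts have finite length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loke and Savin proved that big theta lifts have finite length for thirteen split dual pairs in $E_6$, $E_7$ and $E_8$. We give a short proof that treats all thirteen pairs and both directions at once. Its core is an elementary lemma on root $\mathfrak{su}(2)$-subalgebras of the compact Lie algebra. The only property of the minimal representation that we use is the associated variety of its annihilator, so the proof applies to all real forms.

## 1. The theorem

Let $\mathfrak e$ be the complex simple Lie algebra of type $E_6$, $E_7$ or $E_8$, with Coxeter number $h=12$, $18$ or $30$. It contains the standard chain
$$A_1\subset A_2\subset G_2\subset D_4\subset F_4,$$
which starts with a root $\mathfrak{sl}_2$. Let $\mathfrak g_1,\mathfrak g_2$ be a member of this chain and its centralizer, **in either order**. There are fourteen such unordered pairs; see Table 1.

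Fix a real reductive group with complexified Lie algebra $\mathfrak e$. In it, fix a dual pair with complexified Lie algebras $\mathfrak g_1,\mathfrak g_2$, each member being stable under a Cartan involution. Let $K,K_1,K_2$ be the corresponding maximal compact subgroups. Write $\mathfrak e=\mathfrak k\oplus\mathfrak p$ and $\mathfrak g_j=\mathfrak k_j\oplus\mathfrak p_j$ for the complexified Cartan decompositions.

Let $\mathcal O\subset\mathfrak e\simeq\mathfrak e^*$ be the minimal nilpotent orbit, that is, the orbit of a root vector. Its closure is $\overline{\mathcal O}=\mathcal O\cup\{0\}$. Let $\Omega$ be a finitely generated $(\mathfrak e,K)$-module such that
$$\text{the zero set of }\operatorname{gr}\operatorname{Ann}_{U(\mathfrak e)}\Omega\text{ is }\overline{\mathcal O}.\tag{1}$$
Minimal representations satisfy (1), because their annihilator is the Joseph ideal and (1) is one of its defining properties [J]. The big theta lift of a Harish-Chandra module $\pi$ for $(\mathfrak g_2,K_2)$ is the $(\mathfrak g_1,K_1)$-module of coinvariants
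$$\Theta(\pi)=(\Omega\otimes\pi^\vee)_{(\mathfrak g_2,K_2)}.$$

**Theorem.** *Suppose that the pair is not $D_4\oplus D_4\subset E_8$. Then $\Theta(\pi)$ has finite length for every $(\mathfrak g_2,K_2)$-module $\pi$ of finite length.*

Take the pair to be split, $\Omega$ the spherical minimal representation, and $\pi$ irreducible. This gives the main theorem of Loke and Savin [LS2, Theorem 1.1], in both directions.

### Previous work

The proof in [LS2] extends a method from [LS1]. It identifies $\operatorname{gr}\Omega$ with the coordinate ring of a highest-weight cone. It then proves $S(\mathfrak p_1)\simeq(\operatorname{gr}\Omega)^{K_2}$ when $\mathfrak g_1$ is the smaller member. Injectivity comes from decay estimates for matrix coefficients, and surjectivity from case-by-case branching laws. The proof ends by invoking the correspondences of infinitesimal characters due to Li and Loke.

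Savin has since obtained much finer results for four of the pairs, by computing linear sections of these cones explicitly. The paper [S1] treats the three pairs with a root $A_1$ and reproves finite length for them. The paper [S2] treats $A_1\oplus F_4\subset E_7$. I know of no proof for all thirteen pairs other than [LS2].

### What is new

The new ingredient is Lemma 1, which is proved by summing one quadratic identity in two ways. It gives finite generation of compact-type lifts for *both* members of every pair in the theorem. As a result, we need no $K$-type formula or branching law for $\Omega$, no description of $\operatorname{gr}\Omega$, no unitarity or matrix coefficients, and no correspondence of infinitesimal characters. Splitness is also unnecessary. The only case-dependent input is a table of Casimir eigenvalues on the adjoint representation.

Passing to $\operatorname{gr}\Omega$, and the final see-saw argument, follow [LS2] and [S1]. The use of a vector of least norm is an idea of Kempf and Ness [KN]. The orthogonality in Step 2 of Lemma 1 is familiar from quaternionic reduction [GL]. All these steps are proved below.

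### Standard results used

Besides finite-dimensional Lie theory and the Nullstellensatz, we use two classical theorems.

* **Hilbert's theorem** [PV, §3]. Let a compact group $\Gamma$ act linearly on a finite-dimensional complex vector space with polynomial ring $S$. Then $S^\Gamma$ is a finitely generated algebra. If $N$ is a finitely generated $S$-module with a compatible locally finite $\Gamma$-action, then $N^\Gamma$ is finitely generated over $S^\Gamma$.

* **Harish-Chandra's theorem** [W, §3.4 and Theorem 4.2.1]. For a real reductive group, a $(\mathfrak g,K)$-module has finite length if and only if it is finitely generated and admissible.

We may assume that $K_1$ and $K_2$ are connected. Indeed, $\pi$ remains finitely generated and admissible on passing to identity components, and the original lift is a quotient of the new one. In particular, $K_1$ and $K_2$ commute, and each centralizes the Lie algebra of the other member.

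## 2. Casimir eigenvalues

Let $\mathfrak u\subset\mathfrak e$ be the compact real form determined by the Cartan involution. Let $x\mapsto\bar x$ be conjugation with respect to $\mathfrak u$. It preserves $\mathfrak k$, $\mathfrak p$, $\mathfrak g_1$ and $\mathfrak g_2$. The invariant bilinear form
$$(x,y)=-\frac1{2h}\operatorname{tr}(\operatorname{ad}x\operatorname{ad}y)$$
is positive definite on $\mathfrak u$. Put $|x|^2=(x,\bar x)$. For a subspace $L\subset\mathfrak u$, write $v_L$ for the orthogonal projection of $v\in\mathfrak u$ to $L$.

Denote the compact Lie algebras $\mathfrak g_1\cap\mathfrak u$ and $\mathfrak g_2\cap\mathfrak u$ by $\mathfrak a$ and $\mathfrak b$, labelled so that $\mathfrak a$ is the member of the chain. They are orthogonal, since $\mathfrak a=[\mathfrak a,\mathfrak a]$ commutes with $\mathfrak b$. We thus have an orthogonal decomposition
$$\mathfrak u=\mathfrak a\oplus\mathfrak b\oplus\mathfrak q.$$

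Table 1 recalls the classical description of $\mathfrak b$ and $\mathfrak q_{\mathbb C}$, with representations named by their dimensions. The $A_1$ and $A_2$ rows come from the extended Dynkin diagram. The $G_2$ and $F_4$ rows are Tits's construction of $\mathfrak e$, and the $D_4$ row is the triality construction. See [D], [DG], [BS].

**Table 1.** The last three columns give $\mathfrak b$ and its module $V$ (or $V_j$).

| $\mathfrak a$ | $\mathfrak q_{\mathbb C}$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|
| $A_1$ | $2\otimes V$ | $A_5;\ 20$ | $D_6;\ 32$ | $E_7;\ 56$ |
| $A_2$ | $(3\otimes V)\oplus(3\otimes V)^*$ | $A_2\times A_2;\ 3\otimes3$ | $A_5;\ 15$ | $E_6;\ 27$ |
| $G_2$ | $7\otimes V$ | $A_2;\ 8$ | $C_3;\ 14$ | $F_4;\ 26$ |
| $D_4$ | $\bigoplus_{j=1}^3 8_j\otimes V_j$ | $T_2;\ \chi_j\oplus\chi_j^*$ | $A_1\times A_1\times A_1;\ 2\otimes2$ | $D_4;\ 8_j$ |
| $F_4$ | $26\otimes V$ | $0;\ 1$ | $A_1;\ 3$ | $G_2;\ 7$ |

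In the $D_4$ row, the $\chi_j$ are characters of the two-dimensional torus $T_2$, and for $E_7$ the $j$-th factor $A_1$ acts trivially on $V_j$.

For $\mathfrak l=\mathfrak a$ or $\mathfrak b$, let $C_{\mathfrak l}=-\sum_v(\operatorname{ad}v)^2$, where $v$ runs over an orthonormal basis of $\mathfrak l$. Then
$$(C_{\mathfrak l}u,u)=\sum_v|[u,v]|^2\qquad(u\in\mathfrak u).\tag{2}$$

The operator $C_{\mathfrak l}$ vanishes on the other member of the pair. On $\mathfrak l$ it is a scalar $d_{\mathfrak l}$. This scalar is $0$ if $\mathfrak l$ is abelian. Otherwise it is twice the dual Coxeter number of a simple factor, divided by the Dynkin index of that factor in $\mathfrak e$. All the indices are $1$, except that the $A_2$ centralizing $G_2$ has index $2$ and the $A_1$ centralizing $F_4$ has index $3$ [D].

On $\mathfrak q$, the operator $C_{\mathfrak l}$ is again a scalar $c_{\mathfrak l}$. This is because the irreducible summands of $\mathfrak q_{\mathbb C}$ are obtained from one another by duality and, in the $D_4$ row, by the triality automorphism. Our normalization gives $\operatorname{tr}C_{\mathfrak l}=2h\dim\mathfrak l$, so
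$$c_{\mathfrak l}=(2h-d_{\mathfrak l})\,\frac{\dim\mathfrak l}{\dim\mathfrak q}.$$
For example, $G_2\oplus C_3\subset E_7$ has $c_{\mathfrak a}=28\cdot14/98=4$ and $c_{\mathfrak b}=28\cdot21/98=6$.

**Table 2.** Triples refer to $E_6,E_7,E_8$, for which $h-2=10,\ 16,\ 28$.

| $\mathfrak a$ | $d_{\mathfrak a}$ | $c_{\mathfrak a}$ | $c_{\mathfrak b}$ | $2(c_{\mathfrak a}+c_{\mathfrak b})$ |
|---|---|---|---|---|
| $A_1$ | $4$ | $3/2$ | $21/2,\ 33/2,\ 57/2$ | $24,\ 36,\ 60$ |
| $A_2$ | $6$ | $8/3$ | $16/3,\ 28/3,\ 52/3$ | $16,\ 24,\ 40$ |
| $G_2$ | $8$ | $4$ | $3,\ 6,\ 12$ | $14,\ 20,\ 32$ |
| $D_4$ | $12$ | $7$ | $1,\ 3,\ 7$ | $16,\ 20,\ \mathbf{28}$ |
| $F_4$ | $18$ | $12$ | $0,\ 4/3,\ 4$ | $24,\ 80/3,\ 32$ |

From now on we exclude $D_4\oplus D_4\subset E_8$, which is the bold entry. In every remaining case,
$$d_{\mathfrak a}>c_{\mathfrak a}>0\qquad\text{and}\qquad 2(c_{\mathfrak a}+c_{\mathfrak b})>h-2.\tag{3}$$

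## 3. The key lemma

**Lemma 1.** *No $x\in\mathcal O$ satisfies both $x\perp\mathfrak g_1$ and $[x,\bar x]\perp\mathfrak g_2$.*

*Proof.* Suppose that $x$ does. The compact adjoint group acts transitively on the flag variety $\mathbb P(\mathcal O)$, so $x$ is a root vector for some maximal torus of $\mathfrak u$. Let $\mathfrak s\simeq\mathfrak{su}(2)$ be the corresponding root subalgebra of $\mathfrak u$. After rescaling, $x=e_1+ie_2$, where $e_1,e_2,e_3$ is a basis of $\mathfrak s$ with $[e_1,e_2]=2e_3$ and cyclically. Since $[x,\bar x]=-4ie_3$, the hypothesis says
$$e_1,e_2\perp\mathfrak g_1,\qquad e_3\perp\mathfrak g_2.\tag{4}$$

By the first row of Table 1, there is an orthogonal decomposition
$$\mathfrak u=\mathfrak s\oplus\mathfrak m\oplus W,\qquad W\simeq\mathbb H^{\,h-2}.$$
Here $\mathfrak m$ centralizes $\mathfrak s$, and the skew operators $I_r=\operatorname{ad}e_r|_W$ act as the three quaternion units. The $e_r$ are orthogonal, and $|e_r|^2=(8+4(h-2))/(2h)=2$. Computing on each of the three summands gives
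$$|[e_r,v]|^2+2(e_r,v)^2=4|v_{\mathfrak s}|^2+|v_W|^2\qquad(v\in\mathfrak u,\ r=1,2,3).\tag{5}$$

*Step 1: $\mathfrak s\subset\mathfrak q$.* Put $\alpha_r=|(e_r)_{\mathfrak a}|^2$ and $\beta_r=|(e_r)_{\mathfrak b}|^2$. Sum (5) over an orthonormal basis of $\mathfrak a$. By (2), the left side becomes
$$d_{\mathfrak a}\alpha_r+c_{\mathfrak a}(2-\alpha_r-\beta_r)+2\alpha_r.$$
The right side does not depend on $r$. Hence neither does the number
$$Q=(d_{\mathfrak a}+2-c_{\mathfrak a})\,\alpha_r-c_{\mathfrak a}\,\beta_r.$$
By (3), both $d_{\mathfrak a}+2-c_{\mathfrak a}$ and $c_{\mathfrak a}$ are positive. By (4), some $\alpha_r$ vanishes, so $Q\le0$. Likewise some $\beta_r$ vanishes, so $Q\ge0$. Thus $Q=0$.

For each $r$, (4) says that one of $\alpha_r,\beta_r$ vanishes. Since $Q=0$, so does the other. This proves $\mathfrak s\subset\mathfrak q$.

*Step 2: a contradiction.* Let $L=\{v_W:v\in\mathfrak a\oplus\mathfrak b\}$. For $v,v'\in\mathfrak a\oplus\mathfrak b$, Step 1 gives $v_{\mathfrak s}=0$, so $[e_r,v]=I_rv_W$. Therefore
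$$(I_rv_W,v'_W)=([e_r,v],v')=(e_r,[v,v'])=0.$$
Thus $L\perp I_rL$ for each $r$. By the quaternion relations, the four subspaces $L$, $I_1L$, $I_2L$, $I_3L$ of $W$ are mutually orthogonal. It follows that $\dim_{\mathbb R} L\le h-2$.

Now sum (5) over the union of orthonormal bases of $\mathfrak a$ and $\mathfrak b$. For these vectors $v$ we have $v_{\mathfrak s}=0$ and $v_W=v_L$. Since $e_r\in\mathfrak q$, formula (2) gives
$$2(c_{\mathfrak a}+c_{\mathfrak b})=\sum_v|v_L|^2\le\dim_{\mathbb R} L\le h-2.$$
The first inequality holds because the same sum over an orthonormal basis of all of $\mathfrak u$ equals $\dim_{\mathbb R} L$. This contradicts (3). $\square$

## 4. Compact-type lifts

**Proposition 2.** *For every finite-dimensional $K_2$-module $D$, the $U(\mathfrak g_1)$-module $(\Omega\otimes D)^{K_2}$ is finitely generated.*

*Proof.* Choose a finite-dimensional $K$-stable subspace $\Omega_0$ generating $\Omega$, and put $\Omega_n=U_n(\mathfrak e)\Omega_0$. Then $\operatorname{gr}\Omega$ is a finitely generated module over $S=S(\mathfrak e)=\mathbb C[\mathfrak e]$, with a compatible $K$-action. The group $K_2$ acts on the quotient
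$$N=\operatorname{gr}\Omega\,/\,\mathfrak g_1\operatorname{gr}\Omega.$$
This module is killed by $\operatorname{gr}\operatorname{Ann}\Omega$, by $\mathfrak k$ and by $\mathfrak g_1$. By (1), its support lies in the closed cone
$$Y=\overline{\mathcal O}\cap\mathfrak p\cap\mathfrak g_1^\perp.$$

We claim that every homogeneous $f\in S^{K_2}$ of positive degree vanishes on $Y$. If not, the closed set $\{y\in Y:f(y)=1\}$ is nonempty. Choose a point $x$ of least norm in it. Then $x\neq0$, so $x\in\mathcal O$. The set is stable under $\exp(\operatorname{ad}z)$ for every $z$ in the complex Lie algebra $\mathfrak k_2$. Hence, for $v\in\mathfrak k_2\cap\mathfrak u$,
$$0=\frac d{dt}\Big|_{t=0}\big|\exp(it\operatorname{ad}v)\,x\big|^2=2i\,(v,[x,\bar x]).$$
Thus $[x,\bar x]\perp\mathfrak k_2$. Also $[x,\bar x]\in[\mathfrak p,\mathfrak p]\subset\mathfrak k$, which is orthogonal to $\mathfrak p_2$. So $[x,\bar x]\perp\mathfrak g_2$ and $x\perp\mathfrak g_1$, contrary to Lemma 1. This proves the claim.

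By the Nullstellensatz, each such $f$ acts nilpotently on $N$. By Hilbert's theorem, finitely many such $f$ generate the algebra $S^{K_2}$, and $(N\otimes D)^{K_2}$ is a finitely generated module over it. Therefore $(N\otimes D)^{K_2}$ is finite-dimensional.

Put $M_n=(\Omega_n\otimes D)^{K_2}$. Taking $K_2$-invariants is exact, and $K_2$ centralizes $\mathfrak g_1$. So the degree-$n$ part of $(N\otimes D)^{K_2}$ is
$$M_n/(M_{n-1}+\mathfrak g_1M_{n-1}).$$
This vanishes for all $n$ greater than some $n_0$. By induction on $n$, the finite-dimensional space $M_{n_0}$ generates $\bigcup_nM_n=(\Omega\otimes D)^{K_2}$ over $U(\mathfrak g_1)$. $\square$

The order of the pair was arbitrary, so Proposition 2 also holds with the indices $1$ and $2$ interchanged.

## 5. Proof of the theorem

The contragredient $\pi^\vee$ has finite length, so it is finitely generated and admissible. We twice use the relation $Xw\otimes\xi=-w\otimes X\xi$, which holds in the coinvariants for $X\in\mathfrak g_2$.

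*Finite generation.* Write $\pi^\vee=U(\mathfrak g_2)D$ with $D$ finite-dimensional and $K_2$-stable. By the relation, $\Omega\otimes D$ maps onto $\Theta(\pi)$. By averaging over $K_2$, so does $(\Omega\otimes D)^{K_2}$. Proposition 2 shows that $\Theta(\pi)$ is finitely generated over $U(\mathfrak g_1)$.

*Admissibility.* Let $\sigma$ be a $K_1$-type, and put $M=(\Omega\otimes\sigma^\vee)^{K_1}$. By Proposition 2 with the indices interchanged, $M=U(\mathfrak g_2)E$ for some finite-dimensional $K_2$-stable subspace $E$. The multiplicity space of $\sigma$ in $\Theta(\pi)$ is
$$(\Theta(\pi)\otimes\sigma^\vee)^{K_1}=(M\otimes\pi^\vee)_{(\mathfrak g_2,K_2)}.$$
As before, this is a quotient of $(E\otimes\pi^\vee)^{K_2}$, which is finite-dimensional because $\pi^\vee$ is admissible.

Thus $\Theta(\pi)$ is finitely generated and admissible. By Harish-Chandra's theorem, it has finite length. $\square$

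**Remark.** For the excluded pair, the second inequality in (3) becomes the equality $28=28$, and Lemma 1 is in fact false. If it held, the proof of Proposition 2 would make $(\operatorname{gr}\Omega)^{K_2}$ a finite $S(\mathfrak p_1)$-module for the split pair. But that ring has Krull dimension at least $17$, while $\dim\mathfrak p_1=16$ [LS2, §7].
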